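\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\allowdisplaybreaks
\def\dif{\mathrm d}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\LL{\mathbb L}
\def\HH{\mathbb H}
\def\KK{\mathbb K}
\def\SS{\mathbb S}
\def\W{\mathbb W}
\def\cR{\mathcal R}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\us{{\underline s}}
\def\jb#1{\langle #1\rangle}

\begin{document}

\title[Fluctuations of the particle Euler scheme]
{Stable and Gaussian Fluctuations of the Particle Euler Scheme for
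McKean--Vlasov SDEs with $\alpha$-Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the error of the $N$-particle approximation of a
McKean--Vlasov equation with multiplicative $\alpha$-stable noise,
$1<\alpha<2$, in any dimension. Let the interaction grow like $|y|^\gamma$,
$0\le\gamma\le1$. The fluctuations are driven by a Gaussian field of size
$N^{-1/2}$ if $\gamma<\alpha/2$, by a Gaussian field of size
$(\log N/N)^{1/2}$ if $\gamma=\alpha/2$, and by an $(\alpha/\gamma)$-stable
field of size $N^{\gamma/\alpha-1}$ if $\gamma>\alpha/2$. The limits hold for
tagged paths and empirical averages, and for the Euler scheme with
$n\to\infty$ steps, with no relation between $n$ and $N$. In the scalar
symmetric case with bounded jump coefficient this gives the limit of the total
error of the particle Euler scheme. The last two regimes require an integral
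test on the growth of the jump coefficient, which is sharp for $\gamma=1$.
Beyond it we find the exact rate. For a linear jump coefficient it is
$N^{1/\alpha-1}\exp((c+o(1))\sqrt{\log N})$ with explicit $c$, and the
empirical fluctuations at distinct times are asymptotically independent.

\vspace{0.5em}
{\it AMS Mathematics Subject Classification}: 60F05; 60H10; 60K35; 65C35.

\vspace{0.5em}
{\it Keywords}: McKean--Vlasov SDE; particle Euler scheme; propagation of
chaos; stable limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and $1<\alpha<2$. Let $L$ be a centered $\alpha$-stable L\'evy
process in $\R^m$. In polar coordinates its L\'evy measure is
$\nu(\dif z)=\alpha r^{-1-\alpha}\dif r\,\Lambda(\dif\theta)$, and we assume,
without loss of generality, that the support of $\Lambda$ spans $\R^m$. Put
$\LL_t=(t,L_t)$ and $F=(b,\sigma)$, where $b$ and $\sigma$ are defined on
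$\R^d\times\mathscr P_1(\R^d)$. We study the equation
\begin{equation}\label{eq:mv}
\dif X_s=b(X_s,\mu_s)\dif s+\sigma(X_{s-},\mu_s)\dif L_s
=F(X_{s-},\mu_s)\dif\LL_s,\qquad X_0=x_0\in\R^d,
\end{equation}
in which $\mu_s$ is the law of $X_s$.

For $n\in\mathbb N$, let $\us$ be the largest multiple of $T/n$ strictly below
$s$. With independent copies $L^1,L^2,\dots$ of $L$, the particle Euler scheme
and the nonlinear Euler scheme start at $x_0$ and solve
\begin{align}
\dif X^{i,N,n}_s&=F(X^{i,N,n}_\us,\mu^{N,n}_\us)\dif\LL^i_s,
&\mu^{N,n}_s&=\frac1N\sum_{j\le N}\delta_{X^{j,N,n}_s},\label{eq:part}\\
\dif X^{i,n}_s&=F(X^{i,n}_\us,\mu^n_\us)\dif\LL^i_s,
&\mu^n_s&=\operatorname{Law}(X^{i,n}_s).\label{eq:nl}
\end{align}
We also allow $n=\infty$. Then $y_\us$ means $y_{s-}$ and the index $n$ is
dropped, so that \eqref{eq:part} is the usual particle system and $X^i$ solves
\eqref{eq:mv}. We write $X^n$ for the solution of \eqref{eq:nl} driven by $L$.
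For a path $y$ and a process $Y$, set $\|y\|_t=\sup_{s\le t}|y_s|$,
$\|y\|=\|y\|_T$ and $\|Y\|_{\SS^p}=(\E\|Y\|^p)^{1/p}$.

Only \eqref{eq:part} can be simulated directly. Its error is the sum of
$X^{i,n}-X^i$, whose limit was found by Wang and Ye \cite{WY} in the scalar
symmetric case, and the particle error $X^{i,N,n}-X^{i,n}$, which is our
subject. Among $N$ particles, a few make a jump of order $N^{1/\alpha}$. Their
effect on the others depends on the growth of the interaction, which we
measure by an exponent $\gamma\in[0,1]$. Put
\[
[f]=\sup_{y\ne y'}\frac{|f(y)-f(y')|}{|y-y'|\wedge|y-y'|^\gamma},
\qquad \W(\mu,\mu')=\sup_{[f]\le1}(\mu-\mu')(f).
\]
Then $\W$ is at most the Wasserstein distance $\W_1$, with equality if
$\gamma=1$.

\begin{assumption}\label{ass}
There are $\gamma\in[0,1]$ and $K<\infty$ with the following properties.
\begin{enumerate}
\item $F$ and $\partial_xF$ are $K$-Lipschitz for the distance
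$|x-x'|+\W(\mu,\mu')$.
\item There is a function $\dot F(x,\mu,y)=(\dot b,\dot\sigma)(x,\mu,y)$,
vanishing at $y=0$, such that $\partial_y\dot F$ is $K$-Lipschitz in $y$ and
\begin{gather}
[\dot F(x,\mu,\cdot)]\le K,\qquad
[\dot F(x,\mu,\cdot)-\dot F(x',\mu',\cdot)]
\le K\bigl(|x-x'|+\W(\mu,\mu')\bigr),\label{eq:dot}\\
\bigl|F(x,\mu')-F(x,\mu)-(\mu'-\mu)(\dot F(x,\mu,\cdot))\bigr|
\le K\W(\mu,\mu')^2.\label{eq:taylor}
\end{gather}
\end{enumerate}
\end{assumption}

The kernel $\partial_y\dot F$ is then bounded and Lipschitz in all variables,
and the left side of \eqref{eq:taylor} is also at most $C\W(\mu,\mu')$.
Differentiating $F$ along the laws of linearly interpolated random variables
gives the coupling identity of \cite[Assumption 1.1]{WY} with this kernel.
Conversely, that identity applied to an optimal coupling gives
\eqref{eq:taylor}. So for $d=m=\gamma=1$ we have the assumption of \cite{WY},
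without the boundedness of $\sigma$.

\begin{example}
Let $F(x,\mu)=F_0(x,k*\mu(x))$, where $F_0$ and $k$ have bounded first and
second derivatives and $[k]<\infty$. Then Assumption \ref{ass} holds with
$\dot F(x,\mu,y)=\partial_2F_0(x,k*\mu(x))(k(x-y)-k(x))$. Bounded kernels have
$\gamma=0$. The attraction $k(y)=-y(1+|y|^2)^{(\gamma-1)/2}$ has exponent
$\gamma$, and for $\gamma=1$ it is attraction to the mean.
\end{example}

When $\gamma\ge\alpha/2$ we use two conditions at infinity. The first is the
integral test
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\sigma_*(r)^\alpha}{r^{1+\alpha}}\dif r<\infty,
\qquad \sigma_*(r)=\sup_{|x|\le r}|\sigma(x,\delta_0)|.
\end{equation}
The second is the existence of the limits
\begin{equation}\label{eq:rec}
b^\infty(y)=\lim_{r\to\infty}r^{-1}b(ry,\delta_0),\qquad
\dot F^\infty(x,\mu_t,y)=\lim_{r\to\infty}r^{-\gamma}\dot F(x,\mu_t,ry).
\end{equation}
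A \emph{test function} is a real function $\varphi$ with $[\varphi]<\infty$
and Lipschitz gradient. If $\gamma\ge\alpha/2$ we also require that
$\varphi^\infty(y)=\lim_{r\to\infty}r^{-\gamma}\varphi(ry)$ exists.

Let $y^{s,v}$ be the path that vanishes before time $s$, equals $v$ at $s$,
and then solves $y'=b^\infty(y)$. It describes a particle after a large jump.
These jumps have the intensity
\[
\mathfrak m(\dif s,\dif v)
=\dif s\int\mu_s(\dif x)\,\nu\{z:\sigma(x,\mu_s)z\in\dif v\}
\quad\text{on }[0,T]\times(\R^d\setminus\{0\}).
\]
Define a scale $\eps_N$ and a field $\Xi$, independent of the $L^i$, as
follows.
\begin{enumerate}
\item[(i)] If $\gamma<\alpha/2$, then $\eps_N=N^{-1/2}$, and the variables
$\Xi_t(\varphi)$ are centered, jointly Gaussian, and have the covariances of
the $\varphi(X_t)$.
\item[(ii)] If $\gamma=\alpha/2$, then $\eps_N=(\log N/N)^{1/2}$ and
$\Xi_t(\varphi)=\int_{|v|>1}\varphi^\infty(y_t^{s,v/|v|})\,\mathcal W(\dif s,\dif v)$,
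where $\mathcal W$ is a Gaussian white noise with intensity $\mathfrak m$.
\item[(iii)] If $\gamma>\alpha/2$, then $\eps_N=N^{\gamma/\alpha-1}$ and
$\Xi_t(\varphi)=\int\varphi^\infty(y_t^{s,v})\,\widetilde\Pi(\dif s,\dif v)$,
where $\widetilde\Pi$ is a compensated Poisson measure with intensity
$\mathfrak m$.
\end{enumerate}
Put $\beta=\min(\alpha/\gamma,2)$. Let $Z^i$ solve, with $Z^i_0=0$,
\begin{equation}\label{eq:Z}
\begin{aligned}
\dif Z^i_s&=\bigl[\partial_xF(X^i_{s-},\mu_s)Z^i_{s-}+Q_s(X^i_{s-})
+\Xi_s(\dot F(X^i_{s-},\mu_s,\cdot))\bigr]\dif\LL^i_s,\\
Q_s(x)&=\E\bigl[\partial_y\dot F(x,\mu_s,X^i_{s-})Z^i_{s-}\bigm|\Xi\bigr].
\end{aligned}
\end{equation}
The forcing term is constructed in Section \ref{sec:sampling}. Given $\Xi$,
Lemma \ref{lem:R} provides a unique solution with integrable supremum.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. If $\gamma\ge\alpha/2$, assume also
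\eqref{eq:test} and \eqref{eq:rec}. Fix $k\ge1$, test functions $\varphi_l$
and times $t_l\in[0,T]$, $l\le k$. As $N,n\to\infty$ in any manner, with
$n=\infty$ allowed,
\[
\bigl(L^i,\eps_N^{-1}(X^{i,N,n}-X^{i,n})\bigr)_{i\le k}
\Longrightarrow(L^i,Z^i)_{i\le k}
\]
in the multivariate $J_1$ topology, jointly with
\[
\eps_N^{-1}(\mu^{N,n}_{t_l}-\mu^n_{t_l})(\varphi_l)\Longrightarrow
\Xi_{t_l}(\varphi_l)
+\E\bigl[\nabla\varphi_l(X^1_{t_l})\cdot Z^1_{t_l}\bigm|\Xi\bigr],
\qquad l\le k.
\]
Given the $L^i$, the limiting errors are centered Gaussian if
$\gamma\le\alpha/2$, and strictly $(\alpha/\gamma)$-stable if
$\gamma>\alpha/2$.
\end{theorem}

\begin{corollary}\label{cor:mom}
In the setting of Theorem \ref{thm:main}, for $1\le p<\alpha$,
\[
\eps_N^{-1}\|X^{1,N,n}-X^{1,n}\|_{\SS^p}\longrightarrow\|Z^1\|_{\SS^p}<\infty.
\]
The limit is zero only if the forcing term in \eqref{eq:Z} vanishes almost
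everywhere. For $\gamma\ge\alpha/2$ it is positive as soon as
$\dot F^\infty(x_0,\delta_{x_0},\sigma(x_0,\delta_{x_0})z)\ne0$ for some $z$
in the support of $\nu$.
\end{corollary}

Suppose now that $d=m=1$, $\sigma$ is bounded and
$\E e^{\mathrm iuL_t}=e^{-t|u|^\alpha}$, and write
$\nu(\dif z)=C_\alpha|z|^{-1-\alpha}\dif z$. Put $h_n=(\log n/n)^{1/\alpha}$
and $U^n=h_n^{-1}(X^{1,n}-X^1)$. By \cite[Theorem 1.3 and Proposition
4.1]{WY}, $U^n$ is bounded in $\SS^p$ for $p<\alpha$, and
$(L^1,U^n)\Rightarrow(L^1,U)$ in multivariate $J_1$, where
\[
\dif U_s=\partial_xF(X^1_{s-},\mu_s)U_{s-}\dif\LL^1_s
-(\sigma\partial_x\sigma)(X^1_{s-},\mu_s)\dif V_s,\qquad U_0=0.
\]
Here $V$ is a symmetric stable process with L\'evy measure
$(TC_\alpha/\alpha)\nu$, which we take independent of $(L^1,\Xi)$.

\begin{corollary}\label{cor:total}
In this scalar setting, and under the hypotheses of Theorem \ref{thm:main},
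let $N,n\to\infty$ with $\eps_N/(\eps_N+h_n)\to\vartheta\in[0,1]$. Then
\[
\Bigl(L^1,\frac{X^{1,N,n}-X^1}{\eps_N+h_n}\Bigr)
\Longrightarrow\bigl(L^1,\vartheta Z^1+(1-\vartheta)U\bigr)
\]
in multivariate $J_1$, and the $\SS^p$ norms converge for $1\le p<\alpha$. If
neither $Z^1$ nor $U$ is almost surely zero, the total error has the exact
order $\eps_N+h_n$.
\end{corollary}

For $\gamma=1$ the two errors thus balance when $N^{\alpha-1}$ is of the order
of $n/\log n$.

The next theorem describes what happens when \eqref{eq:test} fails. Let
$\nu_x$ be the image of $\nu$ under $z\mapsto\sigma(x,\delta_0)z$. The
quantity $\lambda(x)=\nu_x(|y|>1)$ is comparable to
$|\sigma(x,\delta_0)|^\alpha$. Let $G:[1,\infty)\to(0,\infty)$ be continuous
and regularly varying, with $G(r)=O(r^\alpha)$, and put
\[
I(r)=\alpha\int_1^r\frac{G(u)}{u^{1+\alpha}}\dif u,\qquad
J_N(t)=\frac2\alpha\sqrt{t\,I(N^{1/\alpha})}.
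\]

\begin{theorem}\label{thm:fast}
Let Assumption \ref{ass} hold with $\gamma=1$. Let $n=\infty$,
$1\le p<\alpha$ and $I(\infty)=\infty$. Limits in $x$ are taken as
$|x|\to\infty$.
\begin{enumerate}
\item If $\limsup\lambda(x)/G(|x|)\le1$, then
\begin{equation}\label{eq:fast}
\|X^{1,N}-X^1\|_{\SS^p}\le N^{1/\alpha-1}e^{(1+o(1))J_N(T)}.
\end{equation}
\item If $\lambda(x)/G(|x|)\to1$, $\sigma(x_0,\delta_{x_0})\ne0$, and
$|\dot b(x,\mu,y)|\ge c|y|-C(1+|x|)$ for some $c,C>0$, then equality holds in
\eqref{eq:fast}.
\item Suppose that $\sigma(x_0,\delta_{x_0})\ne0$ and that
$\nu_x/G(|x|)\to\nu^\infty$ weakly outside every ball centered at zero, with
$\nu^\infty(|y|>1)=1$. There are numbers
$r_N(t)=N^{1/\alpha}e^{(1+o(1))J_N(t)}$ such that, for
$0<t_1<\dots<t_k\le T$ and test functions $\varphi_l$,
\[
\Bigl(\frac N{r_N(t_l)}(\mu^N_{t_l}-\mu_{t_l})(\varphi_l)\Bigr)_{l\le k}
\Longrightarrow
\Bigl(\int\varphi_l^\infty\,\dif\widetilde\Pi_l\Bigr)_{l\le k},
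\]
where the $\widetilde\Pi_l$ are independent compensated Poisson measures with
intensity $\nu^\infty$.
\end{enumerate}
\end{theorem}

For example, take $\dif X_t=(\E X_t-X_t)\dif t+X_{t-}\dif L_t$ with $x_0\ne0$
and $L$ scalar and symmetric. All three parts apply, and with $c=\nu(|z|>1)$,
\[
\|X^{1,N}-X^1\|_{\SS^p}
=N^{1/\alpha-1}\exp\Bigl(\frac{2+o(1)}\alpha\sqrt{cT\log N}\Bigr).
\]
If $\sigma(x)$ grows like $|x|/(\log|x|)^a$ instead, the rate
$N^{1/\alpha-1}$ holds exactly when $a>1/\alpha$.

Finally, upper bounds of this type need no differentiability.

\begin{proposition}\label{prop:lip}
Let $L$ be any L\'evy process with $\E|L_1|^p<\infty$, $1<p\le2$, and let $F$
be Lipschitz for $|x-x'|+\W_1(\mu,\mu')$. With
$\bar\mu_t=N^{-1}\sum_{j\le N}\delta_{X^j_t}$,
\[
\|X^{1,N}-X^1\|_{\SS^p}\le CN^{1/p-1}+C\sup_{t\le T}\E\W_1(\bar\mu_t,\mu_t).
\]
If $F(x,\mu)=\int k(x,y)\mu(\dif y)$ with $k$ Lipschitz, the last term can be
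omitted. If moreover $L$ is our stable process and \eqref{eq:test} holds, the
bound improves to $CN^{1/\alpha-1}$.
\end{proposition}

\subsection*{Related work and our contribution}

Gaussian fluctuations of mean-field diffusions go back to Tanaka \cite{Tan}
and Sznitman \cite{Szn}; see also \cite{FM}, and Jourdain and Tse \cite{JT}
for nonlinear dependence on the law. For independent stable noises, the work
known to us concerns rates. Cavallazzi \cite[Theorem 2]{Cav1} proves the
strong bound $N^{1/\alpha-1}(\log N)^{1/\alpha}$ for additive noise and
Lipschitz kernels. In a remark after that theorem he leaves quantitative
strong propagation of chaos with nonconstant $\sigma$ as an open problem. El
Jeddaoui \cite{EJ} obtains the bound $N^{-1/2}$ for bounded Lipschitz kernels,
including in the jump coefficient. Weak rates are given in \cite{Cav2,Cav3}.
Stable noise of a different origin, created by simultaneous jumps of all
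particles, is studied in \cite{LLM}, and Autran \cite{Aut} proves conditional
fluctuation theorems for systems with stable common noise.

Theorem \ref{thm:main} gives the fluctuation theory for independent stable
noises. In the time-discretization limit of \cite{WY}, which builds on Jacod
\cite{Jac}, the law-derivative terms vanish. In \eqref{eq:Z} they remain,
because all particles feel the same field $\Xi$. Proposition \ref{prop:lip}
answers Cavallazzi's question for \eqref{eq:mv} and removes the logarithm
under \eqref{eq:test}. Corollary \ref{cor:mom} shows that the resulting rate
is exact, and Theorem \ref{thm:fast} shows that no power of $\log N$ suffices
for a general Lipschitz $\sigma$.

Section \ref{sec:sampling} finds the limit of the sampling error of
independent copies. Section \ref{sec:lin} shows that the particle error is a
linear function of this sampling error, up to a remainder that is smaller by a
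power of $N$, uniformly in $n$. Section \ref{sec:fast} treats jump
coefficients of fast growth. The interpolation in Step 1 of Proposition
\ref{prop:lin} is taken from \cite{JT}, and Lemma \ref{lem:jump} is a version
of the single-jump principle of Hult and Lindskog \cite{HL}.

Constants $C$ and $c$ never depend on $N$ or $n$.

\section{Preliminaries}

For a function $h$ of time, put $|h|_2=(\int_0^T|h_s|^2\dif s)^{1/2}$. If $h$
is random, put $\|h\|_{p,2}=(\E|h|_2^p)^{1/p}$. For martingale differences
$\zeta_j$ in a Hilbert space and $1\le p\le2$, the Burkholder--Davis--Gundy
(BDG) inequality gives
\begin{equation}\label{eq:type}
c\,\E\max_j|\zeta_j|^p\le\E\Bigl|\sum_j\zeta_j\Bigr|^p
\le C\sum_j\E|\zeta_j|^p.
\end{equation}
The next two estimates are standard; for the second see \cite{GM}.

\begin{lemma}\label{lem:max}
Let $H$ be predictable.
\begin{enumerate}
\item For any L\'evy process $L$ with $\E|L_1|^p<\infty$, $1\le p\le2$, we
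have $\|\int_0^\cdot H\dif\LL\|_{\SS^p}\le C\|H\|_{p,2}$.
\item For the stable process $L$ and $u>0$, we have
$\P(\|\int_0^\cdot H\dif L\|>u)\le Cu^{-\alpha}\E\int_0^T|H_s|^\alpha\dif s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Split $\LL$ into a drift, a square-integrable martingale, and the
compensated jumps larger than one. Use the Cauchy--Schwarz inequality for the
first part, and the inequalities of Lenglart and Doob for the second. For the
third, BDG and $(\sum a_j^2)^{p/2}\le\sum|a_j|^p$ bound the $p$th moment by
$C\E\int|H_s|^p\dif s$.

(2) Split the compensated jump integral according to whether $|H_s||z|\le u$.
With $A=\E\int|H_s|^\alpha\dif s$, the supremum of the small part has second
moment at most $Cu^{2-\alpha}A$, and that of the large part has mean at most
$Cu^{1-\alpha}A$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $L$ and $p$ be as in Lemma \ref{lem:max}(1). For $i\le N$, let
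$Y^i=\int_0^\cdot H^i\dif\LL^i$ have finite $\SS^p$ norm, where $H^i$ is
predictable in some filtration in which $L^i$ is a L\'evy process. Suppose
that
\[
|H^i_s|\le C\Bigl(\|Y^i\|_s+\frac1N\sum_j\|Y^j\|_s+\E\|Y^i\|_s\Bigr)+\rho^i_s,
\]
where $\rho^i$ need not be adapted. Then
$\max_i\|Y^i\|_{\SS^p}\le C\max_i\|\rho^i\|_{p,2}$.
\end{lemma}
\begin{proof}
The expression $A_s$ in parentheses is nondecreasing, so
$(\int_0^tA_s^2\dif s)^{1/2}\le\delta A_t+\delta^{-1}\int_0^tA_s\dif s$ for
$\delta>0$. By Lemma \ref{lem:max}(1), $f(t)=\max_i(\E\|Y^i\|_t^p)^{1/p}$
satisfies
\[
f(t)\le C\delta f(t)+C\delta^{-1}\int_0^tf(s)\dif s+C\max_i\|\rho^i\|_{p,2}.
\]
Take $C\delta=1/2$ and apply Gronwall's lemma.
\end{proof}

Lemma \ref{lem:max}(1) makes the Picard maps of
\eqref{eq:mv}--\eqref{eq:nl} contractions on short intervals, so these
equations have unique solutions in $\SS^p$; see also \cite[Theorem 1]{Cav1}.
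Apply Lemma \ref{lem:stab} with $N=1$ to $X^n-x_0$, with constant $\rho$, and
to $X^n-X$, with $\rho_s=C|X_\us-X_{s-}|+C\E|X_\us-X_{s-}|$. This gives
\begin{equation}\label{eq:basic}
\sup_{n\le\infty}\|X^n\|_{\SS^p}<\infty,\qquad
\lim_{n\to\infty}\|X^n-X\|_{\SS^p}=0,\qquad1\le p<\alpha.
\end{equation}

Let $\HH$ be the separable Hilbert space of $\R^{d\times(1+m)}$-valued
processes that are predictable for the filtration of $L$, with norm
$\|h\|_\HH=\|h\|_{2,2}$. For $h\in\HH$, consider the equation
\begin{equation}\label{eq:R}
\begin{aligned}
Z_t&=\int_0^t\bigl[\partial_xF(X^n_\us,\mu^n_\us)Z_\us
+Q^n_s[h](X^n_\us)+h_s\bigr]\dif\LL_s,\\
Q^n_s[h](x)&=\E\bigl[\partial_y\dot F(x,\mu^n_\us,X^n_\us)Z_\us\bigr].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:R}
Let $1\le p<\alpha$. Equation \eqref{eq:R} has a unique solution
$Z=\cR^nh$ in $\SS^p$. The map $\cR^n$ is linear, and
\[
\|\cR^nh\|_{\SS^p}\le C\|h\|_\HH,\qquad
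\Bigl\|\int_0^\cdot h\,\dif\LL\Bigr\|_{\SS^p}\le C\|\cR^nh\|_{\SS^p}.
\]
The map $\cR=\cR^\infty$ is injective, and $\cR^nh\to\cR h$ in $\SS^p$ for
each $h$.
\end{lemma}
\begin{proof}
Existence follows by Picard iteration. Lemma \ref{lem:stab} gives uniqueness
and the first bound. For the second, move the terms containing $Z$ to the left
of \eqref{eq:R} and use Lemma \ref{lem:max}(1). If $\int_0^\cdot h\,\dif\LL$
vanishes, so do its jumps. Since the support of $\Lambda$ spans $\R^m$, the
jump part of $h$ is then zero, and hence so is its drift part.

Lemma \ref{lem:stab} applies to $\cR^nh-\cR h$, with $\rho$ the difference of
the two integrands evaluated at the same process $Z=\cR h$. By
\eqref{eq:basic} and $Z_\us\to Z_{s-}$, this difference tends to zero in
$\dif s\otimes\P$-measure. It is dominated by $C(\|Z\|+\E\|Z\|)$.
\end{proof}

If $\eta$ is a random element of $\HH$ independent of $L^i$, we write
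$\eta(L^i)$ and $\cR^n[\eta](L^i)$ for $\eta$ and $\cR^n\eta$ evaluated at the
driver $L^i$. These are defined for simple $\eta$ and extended by continuity.
Lemma \ref{lem:R} holds for them conditionally on $\eta$.

The last lemma is the classical limit theorem for heavy-tailed sums.

\begin{lemma}\label{lem:sum}
Let $\zeta_N$ be random elements of a separable Hilbert space such that
\[
N\P(|\zeta_N|>u)\le C_0(u^{-a}+u^{-a'}),\qquad u>0,
\]
where $1<a\le a'<2$. Let $S_N$ be the sum of $N'\le N$ independent copies of
$\zeta_N-\E\zeta_N$, with $N'/N\to1$.
\begin{enumerate}
\item For $1\le p<a$, $\E|S_N|^p$ is bounded in terms of $C_0,a,a',p$.
\item If $N\E\Phi(\zeta_N)\to\mathfrak n(\Phi)$ for all bounded Lipschitz
$\Phi$ that vanish near zero, then
$S_N\Rightarrow\int w\,\widetilde\Pi(\dif w)$, where $\widetilde\Pi$ is a
compensated Poisson measure with intensity $\mathfrak n$.
\end{enumerate}
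\end{lemma}
\begin{proof}
Split $\zeta_N$ at $|\zeta_N|=\delta\le1$. The centered sum of the small parts
has second moment at most $C\delta^{2-a'}$. For (1), take $\delta=1$ and apply
\eqref{eq:type} to the large parts. For (2), take $\delta$ with
$\mathfrak n(|w|=\delta)=0$. On $\{|w|>\delta\}$ the measures
$N\P(\zeta_N\in\cdot)$ converge weakly to $\mathfrak n$, and their first
moments converge by the tail bound. So the centered sum of the large parts
converges to $\int_{|w|>\delta}w\,\widetilde\Pi(\dif w)$. Let
$\delta\downarrow0$.
\end{proof}

\section{Limit of the sampling error}\label{sec:sampling}

Put $H^n_s=\sigma(X^n_\us,\mu^n_\us)$ and $M^n=\int_0^\cdot H^n\dif L$. For a
c\`adl\`ag path $w$, let $\mathcal S^n(w)$ be the solution of
\[
x_t=x_0+\int_0^tb(x_\us,\mu^n_\us)\dif s+w_t.
\]
Then $X^n=\mathcal S^n(M^n)$. By Gronwall's lemma, the maps $\mathcal S^n$ are
uniformly Lipschitz for the supremum norm, and
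$\|X^n\|_t\le C(1+\|M^n\|_t)$. Stop $M^n$ when $|X^n|$ first exceeds $r$ and
apply Lemma \ref{lem:max}(2). For some $r_0$ independent of $n$, this gives
\begin{equation}\label{eq:tail0}
\P(\|X^n\|_t>r)\le Cr^{-\alpha}\int_0^t
\E\bigl[|H^n_s|^\alpha;\,|X^n_\us|\le r\bigr]\dif s,\qquad r\ge r_0.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $F$ be Lipschitz and let \eqref{eq:test} hold. Then
$\P(\|X^n\|>r)\le Cr^{-\alpha}$ for all $r>0$ and $n\le\infty$. Moreover
$H=H^\infty$ belongs to $L^\alpha(\dif s\otimes\P)$, and $H^n\to H$ in that
space.
\end{lemma}
\begin{proof}
Put $g=(1+\sigma_*)^\alpha$, so that $|\sigma(x,\mu^n_s)|^\alpha\le Cg(|x|)$.
Integration by parts in \eqref{eq:test} gives
$\int_1^\infty u^{-\alpha}\dif g(u)<\infty$. Let
$f_t(r)=\sup_{1\le u\le r}u^\alpha\P(\|X^n\|_t>u)$, which is finite. Then
\[
\E g(\|X^n\|_s\wedge r)\le g(1)+f_s(r)\int_1^\infty u^{-\alpha}\dif g(u).
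\]
By \eqref{eq:tail0}, $f_t(r)\le C+C\int_0^tf_s(r)\dif s$, and Gronwall's lemma
gives the tail bound. It implies
$\E(g(\|X^n\|)-g(R))^+\le C\int_R^\infty u^{-\alpha}\dif g(u)$. Hence the
variables $|H^n_s|^\alpha$ are uniformly integrable. They converge in measure
by \eqref{eq:basic}.
\end{proof}

In particular $\mathfrak m(|v|>u)\le Cu^{-\alpha}$.

\begin{lemma}\label{lem:jump}
Assume \eqref{eq:test} and $\gamma>0$, and let $r,n\to\infty$ along a
sequence. Let $\phi_r$ be measurable functions of a path that are uniformly
bounded, uniformly $\gamma$-H\"older for the supremum norm, and zero on a
fixed ball $\{\|w\|\le u_0\}$. Then
\[
r^\alpha\E\phi_r(M^n/r)
-\int\phi_r(v\1_{[s,T]})\,\mathfrak m(\dif s,\dif v)\longrightarrow0.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. Reduction to a bounded integrand.}
For $\delta\le u_0/2$,
\begin{equation}\label{eq:phi}
|\phi_r(w)-\phi_r(w')|
\le C\delta^\gamma\1_{\{\|w\|>u_0/2\}}+C\1_{\{\|w-w'\|>\delta\}}.
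\end{equation}
For a predictable $H'$, put
\[
A_r(H')=r^\alpha\E\phi_r\Bigl(\frac1r\int_0^\cdot H'\dif L\Bigr),\qquad
\bar A_r(H')=\E\int_0^T\!\!\int\phi_r(H'_sz\1_{[s,T]})\,\nu(\dif z)\dif s.
\]
The claim is that $A_r(H^n)-\bar A_r(H)\to0$. By \eqref{eq:phi} and Lemma
\ref{lem:max}(2),
\[
|A_r(H')-A_r(H'')|\le C\delta^\gamma\,\E\!\int_0^T|H'_s|^\alpha\dif s
+C\delta^{-\alpha}\,\E\!\int_0^T|H'_s-H''_s|^\alpha\dif s.
\]
The same bound holds for $\bar A_r$. By Lemma \ref{lem:tail} and truncation of
$H$, it suffices to prove $A_r(H)-\bar A_r(H)\to0$ for bounded $H$.

\emph{Step 2. A single jump.}
Call a jump of $L$ large if it exceeds $r^{3/4}$. The number $\pi$ of large
jumps is Poisson with mean $O(r^{-3\alpha/4})$, so
$\E[\pi;\pi\ge2]=o(r^{-\alpha})$. Their compensator tends to zero uniformly.
The integral of $H$ against the other compensated jumps exceeds $\delta r/2$
with probability $O(r^{3(2-\alpha)/4-2})=o(r^{-\alpha})$, by Doob's
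inequality. Thus \eqref{eq:phi}, with $\delta$ arbitrary, lets us replace
$r^{-1}\int_0^\cdot H\dif L$ by the sum of the paths
$r^{-1}H_s\Delta L_s\1_{[s,T]}$ over the large jumps. For large $r$, $\phi_r$
vanishes on such a path if the jump is not large. Therefore
\[
A_r(H)=r^\alpha\E\sum_{s\le T}\phi_r(r^{-1}H_s\Delta L_s\1_{[s,T]})+o(1).
\]
By the compensation formula and the scaling of $\nu$, the first term is
$\bar A_r(H)$.
\end{proof}

Fix the $\varphi_l$ and $t_l$, and put $\KK=\HH\times\R^k$. Define a
deterministic map from paths to $\KK$ by
\[
\Psi^n(y)=\Bigl(\bigl(\dot F(X^n_\us,\mu^n_\us,y_\us)\bigr)_{s\le T},\,
\bigl(\varphi_l(y_{t_l})\bigr)_{l\le k}\Bigr).
\]
It satisfies $|\Psi^n(0)|\le C$ and
$|\Psi^n(y)-\Psi^n(y')|\le C\|y-y'\|^\gamma$. The sampling error of the copies
outside a set $B\subset\{1,\dots,N\}$ is
\[
(\eta^B,\chi^B)=\frac1N\sum_{j\le N,\ j\notin B}
\bigl(\Psi^n(X^{j,n})-\E\Psi^n(X^{j,n})\bigr)\in\HH\times\R^k.
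\]

We next define its limit $(\xi,\chi)$. If $\gamma<\alpha/2$, it is the
centered Gaussian element of $\KK$ with the covariance of $\Psi(X^1)$.
Otherwise put
\[
\Gamma(s,v)=\Bigl(\bigl(\dot F^\infty(X_{t-},\mu_t,y^{s,v}_t)\bigr)_{t\le T},\,
\bigl(\varphi_l^\infty(y^{s,v}_{t_l})\bigr)_{l\le k}\Bigr)\in\KK.
\]
We have $|\Gamma(s,v)|\le C|v|^\gamma$ and
$\Gamma(s,\rho v)=\rho^\gamma\Gamma(s,v)$ for $\rho>0$. Set
$(\xi,\chi)=\int_{|v|>1}\Gamma(s,v/|v|)\dif\mathcal W$ if $\gamma=\alpha/2$,
and $(\xi,\chi)=\int\Gamma\,\dif\widetilde\Pi$ if $\gamma>\alpha/2$. In each
case $(\xi,\chi)$ is strictly $\beta$-stable and
$\chi_l=\Xi_{t_l}(\varphi_l)$. The forcing term in \eqref{eq:Z} is
$\xi(L^i)$, and so
\begin{equation}\label{eq:ZR}
Z^i=\cR[\xi](L^i).
\end{equation}

\begin{proposition}\label{prop:samp}
Under the hypotheses of Theorem \ref{thm:main}, let $N,n\to\infty$ and
$|B|=o(N)$. Then $\eps_N^{-1}(\eta^B,\chi^B)\Rightarrow(\xi,\chi)$ in $\KK$,
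and the left side is bounded in $L^p$ for $p<\alpha$.
\end{proposition}
\begin{proof}
Write $\zeta^n=\Psi^n(X^{1,n})$.

\emph{Step 1. The case $\gamma<\alpha/2$.}
By \eqref{eq:dot} and \eqref{eq:basic}, $\zeta^n\to\Psi(X^1)$ in probability,
with a bounded moment of some order above two. So the convergence holds in
$L^2$. Replacing each summand by its limit changes the normalized sum by
$o(1)$ in $L^2$, and the central limit theorem in Hilbert space applies.

\emph{Step 2. The tail of $\zeta^n$ for $\gamma\ge\alpha/2$.}
Lemma \ref{lem:tail} gives $\P(|\zeta^n|>u)\le Cu^{-\beta}$. Let
$r,n\to\infty$, and put $\Gamma_r(w)=r^{-\gamma}\Psi^n(\mathcal S^n(rw))$.
These maps are uniformly $\gamma$-H\"older, and $\Gamma_r(0)\to0$. Fix
$(s,v)$, and let $y=y^{s,v}$ and $y^r=r^{-1}\mathcal S^n(rv\1_{[s,T]})$.
Gronwall's lemma and \eqref{eq:rec} give
\[
\|y^r-y\|\le\frac Cr
+C\int_0^T\bigl|r^{-1}b(ry_{\underline t},\delta_0)-b^\infty(y_t)\bigr|\dif t
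\longrightarrow0.
\]
By \eqref{eq:dot}, the functions $r^{-\gamma}\dot F(x,\mu,r\,\cdot)$ are
uniformly bounded on bounded sets and equicontinuous there, jointly with
$(x,\mu)$. Hence $\Gamma_r(v\1_{[s,T]})\to\Gamma(s,v)$ in $\KK$. Let $\Phi$ be
bounded, Lipschitz and zero near the origin of $\KK$. Apply Lemma
\ref{lem:jump} to $\Phi\circ\Gamma_r$ and use dominated convergence. With
$u=r^\gamma$ and $\mathfrak n$ the image of $\mathfrak m$ under $\Gamma$, we
get
\begin{equation}\label{eq:rv}
u^\beta\E\Phi(\zeta^n/u)\longrightarrow\mathfrak n(\Phi),\qquad u,n\to\infty.
\end{equation}
If $\gamma>\alpha/2$, then $N\eps_N=N^{1/\beta}$, and Lemma \ref{lem:sum} for
$\zeta_N=N^{-1/\beta}\zeta^n$ completes the proof.

\emph{Step 3. The case $\gamma=\alpha/2$.}
By \eqref{eq:type}, the centered sum of the parts with $|\zeta^n|>\sqrt N$ is
$O(\sqrt N)$ in $L^p$. This is negligible against $N\eps_N=\sqrt{N\log N}$.
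Let $q$ be a continuous quadratic form on $\KK$. By homogeneity $\mathfrak n$
does not charge spheres, so \eqref{eq:rv} gives
\[
\E[q(\zeta^n);u<|\zeta^n|\le eu]\longrightarrow
\int_{1<|w|\le e}q\,\dif\mathfrak n=2\bar q,\qquad
\bar q=\int_{|v|>1}q(\Gamma(s,v/|v|))\,\dif\mathfrak m.
\]
For the equality, integrate $\rho^{2\gamma}\alpha\rho^{-1-\alpha}\dif\rho$
over an interval of logarithmic length $1/\gamma$. The left side is bounded
uniformly in $u$ and $n$. Summing over $u=e^j\le\sqrt N$ gives
\[
(\log N)^{-1}\E[q(\zeta^n);|\zeta^n|\le\sqrt N]\longrightarrow\bar q.
\]
The truncated variables have bounded means and are $o(N\eps_N)$. Taking for
$q$ the square of a linear functional, Lindeberg's theorem gives the stated
Gaussian limit for that functional. Taking the squared distance to a large
finite-dimensional subspace gives tightness. Taking $q=|\cdot|^2$ gives the
moment bound.
\end{proof}

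\section{Linearization and limit identification}\label{sec:lin}

\subsection{Linearization of the particle error}

Only Assumption \ref{ass} is used in this subsection. For large $N$, divide
$\{1,\dots,N\}$ into blocks of consecutive integers, with sizes between
$N^{1/4}$ and $3N^{1/4}$. Each particle is compared with its response to the
sampling error of the other blocks. Put
$\mathcal T^n_lh=\E[\nabla\varphi_l(X^n_{t_l})\cdot(\cR^nh)_{t_l}]$.

\begin{proposition}\label{prop:lin}
For $1<p<\alpha$ there is $\kappa>0$ such that, for all $n\le\infty$, every
block $B$, and all $i\in B$ and $l\le k$,
\begin{align*}
\bigl\|X^{i,N,n}-X^{i,n}-\cR^n[\eta^B](L^i)\bigr\|_{\SS^p}
&\le CN^{1/\beta-1-\kappa},\\
\bigl\|(\mu^{N,n}_{t_l}-\mu^n_{t_l})(\varphi_l)-\chi^B_l
-\mathcal T^n_l\eta^B\bigr\|_{L^p}&\le CN^{1/\beta-1-\kappa}.
\end{align*}
\end{proposition}
\begin{proof}
We omit the index $n$ and the time argument $\us$. Put $\Delta^j=X^{j,N}-X^j$
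and $\bar\mu=N^{-1}\sum_j\delta_{X^j}$. Call a process \emph{negligible} if
its $\|\cdot\|_{p,2}$ norm is $O(N^{1/\beta-1-\kappa})$ for some $\kappa>0$,
uniformly in $n$ and in the particle indices. Throughout, $q\in(p,\beta)$ may
be taken as close to $\beta$ as needed. Put $w_j=(1+\|X^j\|^\gamma)/N$. By
\eqref{eq:basic},
\[
\E w_j^q\le CN^{-q},\qquad N^{-1}\W(\delta_{X^j},\mu)\le Cw_j.
\]
A sum of the $w_j$ over one block is $O(N^{-3/4})$ in $L^p$, hence negligible.
By \cite[Theorem 1]{FG} and \eqref{eq:basic}, the empirical measure of $j$
copies is at mean $\W_1$-distance at most $Cj^{-\kappa_0}$ from $\mu$, for
some $\kappa_0\in(0,1-1/\beta)$ and uniformly in time.

\emph{Step 1. The sampling term.}
We show that
\begin{equation}\label{eq:s1}
F(X^i,\bar\mu)-F(X^i,\mu)-\eta^B(L^i)\quad\text{is negligible.}
\end{equation}
Relabel the indices outside $B$ as $1,\dots,N'$, and put
$\mu^{(j)}=\mu+N^{-1}\sum_{j'\le j}(\delta_{X^{j'}}-\mu)$. These are
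probability measures with
$\E\W(\mu^{(j)},\mu)\le Cj^{1-\kappa_0}/N\le CN^{-\kappa_0}$. Since
$\W(\bar\mu,\mu^{(N')})\le C\sum_{j\in B}w_j$, we may replace $\bar\mu$ by
$\mu^{(N')}$. By \eqref{eq:taylor},
\begin{align*}
F(X^i,\mu^{(j)})-F(X^i,\mu^{(j-1)})
&=N^{-1}(\delta_{X^j}-\mu)\bigl(\dot F(X^i,\mu,\cdot)\bigr)+\pi_j+\rho_j,\\
\pi_j&=N^{-1}(\delta_{X^j}-\mu)
\bigl(\dot F(X^i,\mu^{(j-1)},\cdot)-\dot F(X^i,\mu,\cdot)\bigr),
\end{align*}
where $|\rho_j|\le Cu_j$ and $u_j=w_j\wedge w_j^2$. The first terms add up to
$\eta^B(L^i)$.

Both $u_j$ and $u_j^p$ are at most $w_j^q$. After centering, \eqref{eq:type}
gives
\[
\Bigl\|\sum_ju_j\Bigr\|_{L^p}\le CN^{1-q}+CN^{(1-q)/p}.
\]
This is negligible for $q$ near $\beta$, because $p<\beta$.

The $\pi_j$ are martingale differences in $L^2(0,T)$ for the $\sigma$-fields
generated by $L^i,L^1,\dots,L^j$. By \eqref{eq:dot},
$|\pi_j|\le Cw_j(1\wedge\W(\mu^{(j-1)},\mu))$, and the two factors are
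independent. Hence $\E|\pi_j|_2^q\le CN^{-q-\kappa_0q/2}$, and
$\|\sum_j\pi_j\|_{q,2}\le CN^{1/q-1-\kappa_0/2}$ by \eqref{eq:type}. This
proves \eqref{eq:s1}.

Inequality \eqref{eq:type} bounds $\eta^B$, and then Lemma \ref{lem:stab} with
$\rho^i=|F(X^i,\bar\mu)-F(X^i,\mu)|$ bounds $\Delta^i$. Since $p$ was
arbitrary, we have for all $p'<\alpha$
\begin{equation}\label{eq:apriori}
(\E\|\eta^B\|_\HH^q)^{1/q}+\max_j\|\Delta^j\|_{\SS^{p'}}\le CN^{1/q-1}.
\end{equation}

\emph{Step 2. Taylor expansion.}
Put $A^i=\partial_xF(X^i,\mu)$, $D^{ij}=\partial_y\dot F(X^i,\mu,X^j)$ and
\[
\bar\Delta=\frac1N\sum_j\|\Delta^j\|,\qquad
\theta^j=1\wedge\bigl(\|\Delta^j\|+\bar\Delta+\W(\bar\mu,\mu)\bigr).
\]
Note that $\W(\mu^N,\bar\mu)\le\bar\Delta$. Expand first in the state at the
law $\mu^N$. Then use \eqref{eq:taylor} at $\bar\mu$, and expand
$\dot F(X^i,\bar\mu,\cdot)$ at each $X^j$. The derivatives are bounded and
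Lipschitz, so
\[
\Bigl|F(X^{i,N},\mu^N)-F(X^i,\bar\mu)-A^i\Delta^i
-\frac1N\sum_jD^{ij}\Delta^j\Bigr|
\le C\|\Delta^i\|\theta^i+\frac CN\sum_j\|\Delta^j\|\theta^j.
\]
Fix $p'\in(p,\alpha)$ and define $a>2$ by $1/a=1/p-1/p'$. As $\theta^j\le1$
and $\E\theta^j\le CN^{-\kappa_0}$, we have
$\|\theta^j\|_{a,2}\le CN^{-\kappa_0/a}$. By H\"older's inequality and
\eqref{eq:apriori}, the right side has norm at most $CN^{1/q-1-\kappa_0/a}$,
which is negligible. Together with \eqref{eq:s1}, this shows that the
integrand of $\Delta^i$ is
\begin{equation}\label{eq:s2}
A^i\Delta^i+\frac1N\sum_jD^{ij}\Delta^j+\eta^B(L^i)+\text{negligible}.
\end{equation}

\emph{Step 3. Averaging over blocks.}
For $j$ in a block $B'$, put $\hat\Delta^j=\cR^n[\eta^{B'}](L^j)$. We claim
that
\begin{equation}\label{eq:s3}
\frac1N\sum_jD^{ij}\hat\Delta^j-Q^n[\eta^B](X^i)\quad\text{is negligible.}
\end{equation}
Write the sum as a weighted mean of averages over blocks. The block $B$ has
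weight $O(N^{-3/4})$ and can be discarded. For $B'\ne B$, condition on the
drivers outside $B'$. This fixes $X^i$ and $\eta^{B'}$. The processes
$D^{ij}\hat\Delta^j$, $j\in B'$, are then independent and identically
distributed in $L^2(0,T)$, with mean $Q^n[\eta^{B'}](X^i)$. By Lemma
\ref{lem:R}, \eqref{eq:type} and \eqref{eq:apriori},
\[
\Bigl\|\frac1{|B'|}\sum_{j\in B'}D^{ij}\hat\Delta^j
-Q^n[\eta^{B'}](X^i)\Bigr\|_{p,2}\le C|B'|^{1/p-1}N^{1/q-1},
\]
which is negligible because $p>1$. Finally,
\[
|Q^n[\eta^{B'}]-Q^n[\eta^B]|\le C\|\eta^{B'}-\eta^B\|_\HH
\le C\sum_{j\in B\cup B'}w_j.
\]
This proves \eqref{eq:s3}.

\emph{Step 4. Conclusion.}
Enlarge the filtration of $L^i$ by the whole paths of the other drivers. In
this filtration $L^i$ is still a L\'evy process, and
$Y^i=\Delta^i-\hat\Delta^i$ is a stochastic integral against $\LL^i$. By
\eqref{eq:R}, \eqref{eq:s2} and \eqref{eq:s3}, its integrand is
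$A^iY^i+N^{-1}\sum_jD^{ij}Y^j$ plus a negligible process. Lemma
\ref{lem:stab} gives the first estimate.

For the second, work at time $t_l$. The difference
$(\bar\mu-\mu)(\varphi_l)-\chi^B_l$ is at most $C\sum_{j\in B}w_j$ in absolute
value. As in Step 2, $(\mu^N-\bar\mu)(\varphi_l)$ may be replaced by
$N^{-1}\sum_j\nabla\varphi_l(X^j)\cdot\Delta^j$. The first estimate lets us
replace $\Delta^j$ by $\hat\Delta^j$. Step 3, with $\nabla\varphi_l(X^j)$ in
place of $D^{ij}$, then turns this average into $\mathcal T^n_l\eta^B$.
\end{proof}

\subsection{Completion of the proof and consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be the first block, which contains $1,\dots,k$ for large $N$. As
$\eps_N\ge N^{1/\beta-1}$, Proposition \ref{prop:lin} lets us replace the
normalized errors by $\cR^n[\xi^N](L^i)$ and
$\chi^N_l+\mathcal T^n_l\xi^N$, where
$(\xi^N,\chi^N)=\eps_N^{-1}(\eta^B,\chi^B)$. This pair is independent of
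$L^1,\dots,L^k$. By Proposition \ref{prop:samp} and Skorokhod's theorem, we
may realize it, still independently of these drivers, so that it converges to
$(\xi,\chi)$ almost surely and in $L^p$ for all $p<\alpha$. Lemma \ref{lem:R}
and dominated convergence give
\begin{equation}\label{eq:strong}
\bigl\|\cR^n[\xi^N](L^i)-\cR[\xi](L^i)\bigr\|_{\SS^p}\longrightarrow0.
\end{equation}
In the same way $\mathcal T^n_l\xi^N\to\mathcal T_l\xi$. With \eqref{eq:ZR},
this is the stated convergence. The limiting errors are linear in
$(\xi,\chi)$, which is strictly $\beta$-stable and independent of the $L^i$.
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
The norms converge by Proposition \ref{prop:lin} and \eqref{eq:strong}. Since
$\cR$ is injective, the limit is zero only if $\xi=0$ almost surely. Under the
last hypothesis put $v_0=\sigma(x_0,\delta_{x_0})z$. The function
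$\dot F^\infty(x,\mu_t,y)$ is continuous in $(x,t,y)$, and $X_t\to x_0$ as
$t\downarrow0$. So the $\HH$-component of $\Gamma(s,v)$ is nonzero on a
neighborhood of $(0,v_0)$, and this neighborhood has positive
$\mathfrak m$-measure. By homogeneity of $\Gamma$, $\xi$ is not almost surely
zero in case (ii) or case (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
The process $U^n$ is a function of $L^1$. By Proposition \ref{prop:lin} and
\eqref{eq:strong}, it suffices to show that
$(L^1,U^n,Z^1)\Rightarrow(L^1,U,Z^1)$ in multivariate $J_1$. The pair
$(L^1,\xi)$ has a fixed law and converges jointly with $(L^1,U^n)$, because
$\xi$ is independent of $L^1$. Any Borel function of a component with fixed
law can be adjoined to a weak limit \cite[Lemma 2.4]{WY}. So $(L^1,U^n)$ and
$(L^1,Z^1)$ converge jointly in the product of their $J_1$ topologies. Every
jump time of $Z^1$ is a jump time of $L^1$, which is a coordinate of both
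pairs. In an almost sure representation such a jump is therefore approximated
at the same times in both pairs, and \cite[VI.2.1 and VI.2.2]{JS} give
convergence of the triple.

The norms converge by uniform integrability. Given $L^1$, the processes $Z^1$
and $U$ are independent and centered. By Jensen's inequality the limiting norm
is at least
$\max(\vartheta\|Z^1\|_{\SS^p},(1-\vartheta)\|U\|_{\SS^p})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
By Lemma \ref{lem:stab} and exchangeability, it suffices to bound
$\|F(X^1,\bar\mu)-F(X^1,\mu)\|_{p,2}$. Inside $\bar\mu$, replace $X^1$ by an
independent copy. This costs $C/N$. Given $L^1$, the resulting element of
$L^2(0,T)$ is a function of $N$ independent paths. Its Doob martingale
differences are bounded by $C(\|X^j\|+\E\|X\|)/N$. By \eqref{eq:type} it is
within $CN^{1/p-1}$ of its conditional mean. At time $s$, this mean differs
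from $F(X^1_s,\mu_s)$ by at most $C\E\W_1(\bar\mu_s,\mu_s)$, and for a kernel
the difference is zero.

For the last assertion, apply Lemma \ref{lem:sum}(1), given $L^1$, to the
summands $N^{-1/\alpha}(k(X^1,X^j)-k(X^1,0))$. Lemma \ref{lem:tail} supplies
the tail bound.
\end{proof}

\section{Jump coefficients beyond the integral test}\label{sec:fast}

In this section $\gamma=1$, $n=\infty$, $I(\infty)=\infty$ and
$\limsup\lambda(x)/G(|x|)\le1$. The index of $G$ is necessarily $\alpha$. By
the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, we may replace $G$ by
an asymptotically equivalent smooth function with
\[
1\le rG'/G\le2,\qquad|r^2G''|\le CG\qquad\text{on }[1,\infty).
\]
This changes $I$ by a factor $1+o(1)$. Note that $rI'$ and $r^2I''$ are
bounded.

Put $\jb x=(1+|x|^2)^{1/2}$. Define $\nu_{x,s}$ and $\lambda_s(x)$ like
$\nu_x$ and $\lambda(x)$, with $\mu_s$ in place of $\delta_0$. The difference
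$\sigma(x,\mu_s)-\sigma(x,\delta_0)$ is bounded and $G\to\infty$. So each
hypothesis of Theorem \ref{thm:fast} on $\lambda$ or $\nu_x$ passes to
$\lambda_s$ or $\nu_{x,s}$, uniformly in $s$. Also
$\lambda_s(x)\le CG(\jb x)\le C\jb x^\alpha$. The generator of $X$ is
\[
\mathcal L_sf(x)=b(x,\mu_s)\cdot\nabla f(x)
+\int[f(x+y)-f(x)-\nabla f(x)\cdot y]\,\nu_{x,s}(\dif y).
\]
From \eqref{eq:tail0} at level $r/2$ we get, for large $r$ and all $t$,
\begin{equation}\label{eq:A}
\P\Bigl(\sup_{s\le t}\jb{X_s}>r\Bigr)\le Cr^{-\alpha}A_t(r),\qquad
A_t(r):=\int_0^t\E\bigl[G(\jb{X_s});\jb{X_s}\le r\bigr]\dif s.
\end{equation}

\begin{lemma}\label{lem:A}
For $0<t\le T$, we have $\log A_t(r)\le(2+o(1))\sqrt{tI(r)}$ as $r\to\infty$.
Equality holds if $\lambda(x)/G(|x|)\to1$ and $\sigma(x_0,\delta_{x_0})\ne0$.
\end{lemma}
\begin{proof}
\emph{Step 1. An approximate eigenfunction.}
For small $\eps>0$, put $v=Ge^{-\eps I}$, $\rho=\jb x$ and $f(x)=v(\rho)$.
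Uniformly in $\eps$, $0\le rv'\le2v$ and $|r^2v''|\le Cv$. We claim that
\begin{equation}\label{eq:eig}
\mathcal L_sf(x)=\Bigl(\frac{\lambda_s(x)}{\eps G(\rho)}+O(1)\Bigr)f(x)
\end{equation}
uniformly in $s$, $x$ and $\eps$. The drift contributes $O(f(x))$. Since
$\nu_{x,s}(|y|>u)=\lambda_s(x)u^{-\alpha}\le C(\rho/u)^\alpha$, so do the
jumps with $|y|\le\rho/2$, by Taylor's formula. So do the terms $f(x)$ and
$\nabla f(x)\cdot y$ on $|y|>\rho/2$, and the term $f(x+y)\le9f(x)$ on
$\rho/2<|y|\le2\rho$. For $|y|>2\rho$ we have $|\jb{x+y}-|y||\le\rho$, whence
\[
|f(x+y)-v(|y|)|\le Cv(|y|)\rho/|y|\le Cf(x)|y|/\rho.
\]
This also integrates to $O(f(x))$. What remains is
\[
\int_{|y|>2\rho}v(|y|)\,\nu_{x,s}(\dif y)
=\lambda_s(x)\int_{2\rho}^\infty e^{-\eps I}\dif I
=\frac{\lambda_s(x)}\eps e^{-\eps I(2\rho)}.
\]
As $I(2\rho)-I(\rho)$ is bounded, \eqref{eq:eig} follows.

\emph{Step 2. The upper bound.}
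Put $m_\eps(t)=\E f(X_t)$ and fix $\theta\in(0,1/2)$. We have
$\lambda_s(x)\le(1+\theta)G(\rho)+C_\theta$. By \eqref{eq:eig}, It\^o's
formula, localization and Gronwall's lemma,
\begin{equation}\label{eq:mup}
m_\eps(t)\le C_\theta e^{(1+\theta)t/\eps}.
\end{equation}
Hence $A_t(r)\le C_\theta\exp(\eps I(r)+(1+\theta)t/\eps)$. Take
$\eps=\sqrt{t/I(r)}$, and then let $\theta\downarrow0$.

\emph{Step 3. The lower bound.}
By Step 2 and \eqref{eq:A},
\[
\E\sup_{s\le T}f(X_s)\le C+C\int_1^\infty e^{3\sqrt{TI}-\eps I}\dif I<\infty.
\]
So the localization can be removed, and
$m_\eps'(t)=\E\mathcal L_tf(X_t)$ for almost every $t$. For $t_0>0$,
\eqref{eq:eig} gives
\[
m_\eps(t_0)\ge\frac c\eps\int_0^{t_0}
\E\bigl[\lambda_s(X_s)e^{-\eps I(\jb{X_s})}\bigr]\dif s.
\]
This tends to infinity as $\eps\downarrow0$, because
$\sigma(x_0,\delta_{x_0})\ne0$. We also have
$\lambda_s(x)\ge(1-\theta)G(\rho)-C_\theta$, so for small $\eps$
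\[
m_\eps'\ge\frac{1-2\theta}\eps\,(m_\eps-C'_\theta).
\]
Thus $m_\eps(t)\ge e^{(1-2\theta)(t-t_0)/\eps}$ for $t\ge t_0$ and small
$\eps$. As $\theta$ and $t_0$ are arbitrary, this and \eqref{eq:mup} give
$\log\int_0^tm_\eps(s)\dif s\sim t/\eps$.

The last integral equals $\int e^{-\eps u}\mathcal U(\dif u)$, where
$\mathcal U$ is the measure on $[0,\infty)$ with
$\mathcal U[0,I(r)]=A_t(r)$. Kohlbecker's Tauberian theorem
\cite[Theorem 4.12.1]{BGT} states that
$\log\int e^{-\eps u}\mathcal U(\dif u)\sim t/\eps$ as $\eps\downarrow0$ if
and only if $\log\mathcal U[0,u]\sim2\sqrt{tu}$ as $u\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rv}
Let $\lambda(x)/G(|x|)\to1$, $\sigma(x_0,\delta_{x_0})\ne0$ and $0<t\le T$.
Then $A_t$ is slowly varying and $\P(|X_t|>r)\sim r^{-\alpha}A_t(r)$. If
$\nu_x/G(|x|)\to\nu^\infty$, then
$r^\alpha A_t(r)^{-1}\P(X_t/r\in\cdot)\to\nu^\infty$ in the same sense.
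\end{lemma}
\begin{proof}
By Lemma \ref{lem:A}, $A_s(r)/A_t(r)\to0$ for $s<t$, and this ratio is at most
one. So \eqref{eq:A} gives, for fixed $u\in(0,1]$,
\begin{equation}\label{eq:conc}
r^\alpha\int_0^t\P(\jb{X_s}>ur)\dif s
\le Cu^{-\alpha}\int_0^tA_s(r)\dif s=o(A_t(r)).
\end{equation}
The difference $A_t(r)-A_t(ur)$ is at most a constant times the left side.
Hence $A_t$ is slowly varying.

Let $\phi$ be smooth, zero near the origin and constant near infinity, and put
$\phi_r=\phi(\cdot/r)$. Then $\mathcal L_s\phi_r(x)$ is bounded uniformly in
$s$, $x$ and $r\ge1$. For $|x|\le Cr$ this follows from linear growth. For
larger $|x|$, only jumps with $|y|\ge|x|/2$ contribute, and their rate is
bounded. If $u$ is small and $\jb x\le ur$, then $\phi_r$ vanishes near $x$,
and scaling gives
\[
r^\alpha\mathcal L_s\phi_r(x)=\int\phi(x/r+y)\,\nu_{x,s}(\dif y)
=\nu_{x,s}(\phi)+O(u)G(\jb x).
\]
Dynkin's formula and \eqref{eq:conc} now yield
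\[
r^\alpha\E\phi(X_t/r)=\int_0^t\E\bigl[\nu_{X_s,s}(\phi);\jb{X_s}\le ur\bigr]\dif s
+(O(u)+o(1))A_t(r).
\]
Bounded values of $X_s$ contribute $O(1)$, while $A_t(r)\to\infty$. Let
$r\to\infty$ and then $u\downarrow0$. We find that
$r^\alpha\E\phi(X_t/r)/A_t(r)$ has the same limit as
$\nu_{x,s}(\phi)/G(\jb x)$ has when $|x|\to\infty$. Radial $\phi$ give the
tail of $|X_t|$, and general $\phi$ give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $B$ be the first block. The remainders in Proposition \ref{prop:lin} are
$o(N^{1/\alpha-1})$ and can be ignored.

Suppose that $\P(\|X\|_t>r)\le Cr^{-\alpha}\ell(r)$ for large $r$, where
$\ell$ is slowly varying and $\log\ell(r)\sim c_0\sqrt{tI(r)}$. Choose $r_N$
with $Nr_N^{-\alpha}\ell(r_N)\to1$. Since $rI'$ is bounded,
$I(r_N)-I(N^{1/\alpha})=O(\sqrt{I(r_N)})$, and therefore
\begin{equation}\label{eq:rN}
r_N=N^{1/\alpha}e^{(c_0/2+o(1))J_N(t)}.
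\end{equation}
By Potter's bounds \cite[Theorem 1.5.6]{BGT}, variables bounded by
$C(1+\|X\|_t)/r_N$ satisfy the tail condition of Lemma \ref{lem:sum}, for any
$1<a<\alpha<a'<2$.

(1) By \eqref{eq:A} and Lemma \ref{lem:A}, we can take $t=T$ and
$\ell=\exp(c_0\sqrt{TI})$ with any $c_0>2$. Lemma \ref{lem:sum}(1) gives
$\E\|\eta^B\|_\HH^p\le C(r_N/N)^p$. Now use Lemma \ref{lem:R} and
\eqref{eq:rN}.

In (2) and (3), take $\ell=A_t$ and $c_0=2$, and call the resulting sequence
$r_N(t)$. Then $N\P(|X_t|>r_N(t))\to1$, and $r_N(s)=o(r_N(t))$ for $s<t$.

(2) It suffices to treat $p=1$. By the second bound of Lemma \ref{lem:R}, we
need a lower bound for $\E\|\int_0^\cdot\eta^B(L^1)\dif\LL^1\|$. Fix
$0<s<s+\delta\le T$, and condition the increment of this integral over
$(s,s+\delta]$ on all drivers up to time $s$. The martingale part vanishes. By
the Markov property, what remains is
\[
\frac1N\sum_{j\notin B}\bigl[\psi(X^1_s,X^j_s)-\mu_s(\psi(X^1_s,\cdot))\bigr],
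\qquad
\psi(x,y)=\int_s^{s+\delta}\E\,\dot b(X^{s,x}_u,\mu_u,\tilde X^{s,y}_u)\dif u.
\]
Here $X^{s,x}$ and $\tilde X^{s,y}$ are independent solutions of the equation
with the frozen flow $(\mu_u)$, started at time $s$. Lemma \ref{lem:max}(1)
gives $\E|X^{s,x}_u-x|\le C(1+|x|)\delta^{1/2}$, and so by \eqref{eq:dot}
\[
|\psi(x,y)-\delta\,\dot b(x,\mu_s,y)|\le C\delta^{3/2}(1+|x|)(1+|y|).
\]
Choose $R$ with $\P(|X_s|\le R)\ge1/2$, and then $\delta$ so small that
$|\psi(x,y)|\ge c'|y|-C'$ for $|x|\le R$, with $c'>0$. Apply the left
inequality of \eqref{eq:type} given $X^1_s$. The mean absolute value of the
sum above is at least
\[
\frac cN\,\E\max_{j\notin B}|X^j_s|-\frac CN\ge c\,\frac{r_N(s)}N
\]
for large $N$. Use \eqref{eq:rN} and let $s\uparrow T$.

(3) Write $t=t_l$. The process $\cR h$ on $[0,t]$ depends only on
$h\1_{[0,t]}$, so $|\mathcal T_lh|\le C\|h\1_{[0,t]}\|_\HH$. Before centering,
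the summands of $N\eta^B\1_{[0,t-\delta]}$ and $N\eta^B\1_{(t-\delta,t]}$ have
norms at most $C\|X^j\|_{t-\delta}$ and $C\delta^{1/2}\|X^j\|_t$. Lemma
\ref{lem:sum}(1) gives
\[
N\,\E|\mathcal T_l\eta^B|\le C_\delta\,r_N(t-\delta)+C\delta^{1/2}r_N(t).
\]
Thus $N\mathcal T_l\eta^B/r_N(t)\to0$ in $L^1$. By Proposition
\ref{prop:lin}, only the sums $N\chi^B_l/r_N(t_l)$ remain.

Let $s<t$ and $0<u<R$. Since
$\E[|X_t|\mid X_s]\le C(1+|X_s|)$, Markov's inequality gives
\[
N\P\bigl(|X_s|>ur_N(s),\ |X_t|>ur_N(t)\bigr)
\le N\P(|X_s|>Rr_N(s))+C_{u,R}\frac{r_N(s)}{r_N(t)}.
\]
The right side tends to $R^{-\alpha}$, so the left side tends to zero. With
Lemma \ref{lem:rv}, it follows that $N$ times the law of
$(X_{t_l}/r_N(t_l))_{l\le k}$ converges, away from zero, to the sum of $k$
copies of $\nu^\infty$, one on each coordinate space. The functions
$r^{-1}\varphi_l(r\,\cdot)$ are uniformly Lipschitz and converge to
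$\varphi_l^\infty$. Lemma \ref{lem:sum}(2), applied to
$\zeta_N=(\varphi_l(X_{t_l})/r_N(t_l))_{l\le k}$, gives the stated limit. Its
coordinates are independent because its L\'evy measure is carried by the axes.
\end{proof}

\end{document}
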